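\documentclass{elsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}

\begin{frontmatter}

\title{Origin of the Kohlrausch parameters in thermally treated amorphous
indium-oxide films}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An amorphous indium-oxide film swells slowly after a heat pulse.
Stretched-exponential fits at three annealing stages have shown a growing
exponent $\beta$ and time $\tau$, together with a constant most probable rate
that was ascribed to a 1~eV barrier of chemical origin. We derive the annealing
trends, at every stage, from a two-state model whose barrier distribution has
no preferred value. A dimensionless measure of the shape of the swelling curve
is shown to lie between two optimal constants, whatever the annealing history.
Annealing strictly increases the locally fitted $\beta$ and narrows the rate
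distribution. For any least-squares fit, $\tau$ lies in an explicit band fixed
by $\beta$ and the times of observation. With a flat distribution, the reported
range of $\beta$ and laboratory times, the inferred barrier is then necessarily
close to 1~eV. A solvable limit reproduces the three published values of $\tau$
within 30\% from their $\beta$ and one common time. We also give a test for a
true preferred barrier that needs neither a fit nor an origin of time.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Vapor-deposited amorphous indium-oxide (In$_x$O) becomes denser when it is
heated. Part of the change is slowly undone after cooling, and this swelling
can be followed through the resistance of the film \cite{1,2}. Ovadyahu
\cite{1} studied how it depends on previous annealing. After each annealing
stage the film received the same test pulse, about one hour at 325~K, and the
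rise of its resistance at 298~K was fitted to the Kohlrausch law
\begin{equation}
K(t)=\Delta R_{s}\{1-\exp[-(t/\tau)^{\beta}]\}. \label{K}
\end{equation}
Over three stages $\beta$ rose from 0.51 to 0.96 and $\tau$ rose fivefold. Yet
the peak $\gamma_{p}$ of the rate distribution associated with Eq.~(\ref{K})
\cite{3} stayed near $10^{-5}$~s$^{-1}$. The corresponding barrier,
$\delta_{p}=1.0\pm0.05$~eV, was attributed to local chemistry.

Three matters were left open in \cite{1}. The trends were not derived from the
two-state picture used to discuss them. The constancy of $\gamma_{p}$ was not
explained, and it could not be checked at intermediate stages. Finally, the
fits depend on an uncertain origin of time. A later study \cite{4} established
by diffraction that annealed films are less heterogeneous, but did not take up
these kinetic questions.

Broad distributions of barriers have a long history. In the
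activation-energy-spectrum picture \cite{5,6}, heating affects the barriers
below a demarcation energy, and a flat distribution gives logarithmic
relaxation and aging \cite{6,7}. A fixed distribution of barriers can also
produce an approximate Kohlrausch law \cite{8}. Apitz and Johansen \cite{9}
warned that Kohlrausch parameters depend on the duration of a measurement.
Closest in spirit to the present work, Grenet and Delahaye \cite{10} argued
that certain relaxation times reported for electron glasses are set by the
protocol. To our knowledge, bounds on the fitted $\beta$, $\tau$ and
$\gamma_{p}$ that hold for all annealing histories have not been given.

Such bounds are derived here, and they address the three matters above. The
work is theoretical. Its results are exact statements about the model defined
next, and all experimental numbers are taken from the literature.

\subsection{The model and its assumptions}

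Following \cite{1,2}, the swelling is assigned to independent two-state
configurations of type S, which favor the expanded state. Annealing converts
them irreversibly into dense configurations of type D. Let $T_{0}$ be room
temperature. All temperatures lie in $[T_{0},T_{\max}]$, and
$\alpha=T_{0}/T_{\max}$. The films of \cite{1} crystallize above about 370~K,
so $\alpha=0.8$ covers their treatments. We make four assumptions.

(i) A configuration with barrier $\delta$ approaches equilibrium at the rate
$\gamma_{T}=\omega\exp(-\delta/k_{B}T)$, with $\omega=10^{12}$~s$^{-1}$. In
terms of its room-temperature rate $\gamma$,
\begin{equation}
\gamma_{T}=\omega^{1-\nu}\gamma^{\nu},\qquad \nu=T_{0}/T\in[\alpha,1].
\label{rate}
\end{equation}
The equilibrium occupation of its dense state exceeds the room-temperature
value by $x_{\rm eq}(T)$, which is positive for $T>T_{0}$ and independent of
$\delta$. The resistance change is linear in the occupations.

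(ii) Conversion to type D occurs at the rate $\eta(T)\gamma_{T}$. Here
$\eta\geq0$ is arbitrary, except that $\eta(T_{0})=0$. This allows, for
example, a conversion barrier that exceeds $\delta$ by a constant.

(iii) The distribution $g(\delta)>0$ of barriers in the as-made film is
featureless. By this we mean that, for some $0\leq\epsilon<\alpha$ and all
$\delta$,
\begin{equation}
|a|+|b|/\alpha\leq\epsilon,\qquad
a=k_{B}T_{0}\frac{d\ln g}{d\delta},\qquad
b=k_{B}T_{0}\frac{da}{d\delta}. \label{smooth}
\end{equation}
A flat distribution has $\epsilon=0$. Cutoffs far outside the experimental
range are ignored, so $\gamma$ runs over $(0,\infty)$.

(iv) The test pulse is rectangular, with temperature $T_{A}$ and duration
$t_{d}$. It starts with the surviving configurations equilibrated at $T_{0}$.
The origin of time is placed an arbitrary delay $t_{0}>0$ after its end.

The number, temperatures and durations of the earlier anneals are arbitrary.
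Assumption (iv) will be removed for part of the results.

\subsection{Methods of analysis}

Let $F(t)$ be the rise of the resistance, with $F(0)=0$. We describe its shape
by the dimensionless curvature $s$ and the shape ratio $c$,
\begin{equation}
s(t)=-\frac{tF''}{F'},\qquad c(t)=\frac{F'F'''}{F''^{2}}-1,
\qquad\text{so that}\qquad ts'=s-cs^{2}. \label{sc}
\end{equation}
The value of $c$ at a given moment depends on neither the amplitude nor the
origin of time. For Eq.~(\ref{K}), with $Y=\beta(t/\tau)^{\beta}$,
\begin{equation}
s_{K}=1-\beta+Y,\qquad ts_{K}'=\beta Y,\qquad
c_{K}=\frac{(1-\beta)(1+Y)}{(1-\beta+Y)^{2}}. \label{cK}
\end{equation}
For $\beta<1$, $c_{K}$ falls strictly with time from $1/(1-\beta)$ to zero.

Two kinds of fit will be considered. One is the ordinary least-squares fit. The
other is the \textit{local fit} at a time $t$, which matches $F'$, $F''$ and
$F'''$ there. By Eqs.~(\ref{sc}) and (\ref{cK}) it requires
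$\beta(s-1+\beta)=s(1-cs)$. It therefore exists exactly when $cs<1$. It is then
unique, has $0<\beta<1$, and is given by
\begin{equation}
(1-\beta)(\beta+s)=cs^{2},\qquad \beta(t/\tau)^{\beta}=s-1+\beta.
\label{local}
\end{equation}

We shall use a classical moment inequality \cite{11}.

\medskip\noindent\textbf{Lemma.} \textit{Let $h>0$ on $(0,\infty)$, and let
$M(k)=\int_{0}^{\infty}x^{k-1}h(x)\,dx/\Gamma(k)$ be finite on an interval of
$k>0$. If $\ln h$ is concave (convex), then $\ln M$ is concave (convex) there.}
\medskip

To see this, take $k_{1}<k_{2}<k_{3}$ and choose $Ce^{-\lambda x}$ with the same
$M(k_{1})$ and $M(k_{2})$ as $h$. The difference $D=h-Ce^{-\lambda x}$ is
orthogonal to $x^{k_{1}-1}$ and $x^{k_{2}-1}$. Unless it vanishes, it must
therefore change sign at least twice. For concave $\ln h$ its signs are then
$-,+,-$. Choose $A$ and $B$ so that $x^{k_{3}-1}-Ax^{k_{2}-1}-Bx^{k_{1}-1}$
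vanishes at the two crossings. Its signs are $+,-,+$, and hence
$\int x^{k_{3}-1}D\,dx\leq0$. This says that $M(k_{3})\leq C\lambda^{-k_{3}}$,
which is the concavity of $\ln M$. In the convex case the signs of $D$ are
reversed.

\section{Results and discussion}

\subsection{The swelling that follows a test pulse}

Put $\theta=T_{0}/T_{A}$. By Eq.~(\ref{rate}), the pulse leaves a configuration
with the excess occupation $x_{\rm eq}(T_{A})(1-e^{-y})$, where
\begin{equation}
y=(\gamma t_{*})^{\theta},\qquad t_{*}=t_{d}(\omega t_{d})^{1/\theta-1}.
\end{equation}
The delay $t_{0}$ and the chance of earlier conversion reduce its contribution
by the factor $e^{-\Psi}$, with
\begin{equation}
\Psi(\gamma)=t_{0}\gamma+\int\eta(T(u))\,\omega^{1-\nu(u)}\gamma^{\nu(u)}\,du.
\label{Psi}
\end{equation}
The integral runs over the whole thermal history. Since
$|d\delta|=k_{B}T_{0}\,d\gamma/\gamma$,
\begin{equation}
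F(t)=\int_{0}^{\infty}P(\gamma)(1-e^{-\gamma t})\,d\gamma,\qquad
P(\gamma)\propto\frac{g}{\gamma}\,(1-e^{-y})\,e^{-\Psi}. \label{F}
\end{equation}
The omitted constant is the same at all annealing stages. The total swelling is
finite because $\epsilon<\theta$ and $t_{0}>0$.

The protocol of \cite{1} has $\theta=0.917$ and $t_{*}=9.2\times10^{4}$~s. Thus
$1/t_{*}=1.1\times10^{-5}$~s$^{-1}$, and the demarcation energy
$k_{B}T_{A}\ln(\omega t_{d})$ is 1.00~eV. These coincide with the reported
$\gamma_{p}$ and $\delta_{p}$, although $g$ has not entered. The coincidence is
only suggestive, since $\gamma_{p}$ belongs to the fitted curve rather than to
$P$. What is needed is control of the fit itself.

\subsection{Bounds on the shape of the swelling curve}

\noindent\textbf{Result 1.} \textit{Let $n=1+\theta+\epsilon$. For every
annealing history, every $t_{d}$ and $t_{0}$, and all $t\geq0$,}
\begin{equation}
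c_{-}\equiv\frac{1}{n}\ \leq\ c(t)\ \leq\
\frac{\Gamma\!\left(\frac{3-\epsilon}{\alpha}\right)
\Gamma\!\left(\frac{1-\epsilon}{\alpha}\right)}
{\Gamma\!\left(\frac{2-\epsilon}{\alpha}\right)^{2}}-1\equiv c_{+}.
\label{band}
\end{equation}
\textit{Neither constant can be improved.}
\medskip

Let $f(\gamma)=\gamma P(\gamma)e^{-\gamma t}$, the distribution of the rates
that are active at time $t$. Write $m_{j}$ for the mean of $\gamma^{j}$ with the
weight $f$. Differentiating Eq.~(\ref{F}) gives
\begin{equation}
s=tm_{1},\qquad c=m_{2}/m_{1}^{2}-1. \label{mom}
\end{equation}
We show that $f$ has two opposite convexity properties, in two different
variables. Let a dot denote $d/d\ln\gamma$. A function $\phi$ is convex in
$\gamma$ when $\ddot{\phi}\geq\dot{\phi}$, and it is concave in
$\gamma^{\alpha}$ when $\ddot{\phi}\leq\alpha\dot{\phi}$. For $\phi=\ln g$ one
has $\dot{\phi}=-a$ and $\ddot{\phi}=b$.

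First,
\[
\gamma^{1-n}f\ \propto\ (g\gamma^{-\epsilon})\cdot\frac{1-e^{-y}}{y}\cdot
e^{-\Psi-\gamma t}
\]
is log-convex in $\gamma$. The first factor is log-convex because
$b\geq-a-\epsilon$. The second equals $\int_{0}^{1}e^{-xy}dx$, an integral of
log-convex functions since $y$ is concave in $\gamma$. The third is log-convex
because $\Psi$ is concave. The Lemma now shows that
\begin{equation}
m_{j}/\Gamma(j+n)\ \text{ is log-convex in } j\geq0. \label{logconv}
\end{equation}
Taking $j=0,1,2$ gives $m_{2}/m_{1}^{2}\geq(n+1)/n$, which is the lower bound.

Second,
\[
\gamma^{\epsilon}f\ \propto\ (g\gamma^{\epsilon})\cdot(1-e^{-y})\cdot
e^{-\Psi-\gamma t}
\]
is log-concave in $\zeta=\gamma^{\alpha}$. For the first factor this follows
from $b\leq\alpha(\epsilon-a)$. For $\phi=\ln(1-e^{-y})$, the derivative
$\dot{\phi}=\theta y/(e^{y}-1)$ is positive and decreasing, so
$\ddot{\phi}<0<\alpha\dot{\phi}$. Lastly, $\Psi+\gamma t$ is convex in $\zeta$
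because every exponent in Eq.~(\ref{Psi}) is at least $\alpha$. Now
\[
\int\gamma^{j}f\,d\gamma=\frac{1}{\alpha}\int
\zeta^{(j+1-\epsilon)/\alpha-1}\,(\gamma^{\epsilon}f)\,d\zeta .
\]
By the Lemma, $m_{j}/\Gamma((j+1-\epsilon)/\alpha)$ is log-concave, and
$j=0,1,2$ gives the upper bound.

For optimality, take $g\propto\gamma^{\epsilon}$, $\eta=0$ and
$t_{*}\rightarrow0$. The normalized $f$ tends to a multiple of
$\gamma^{n-1}e^{-\gamma(t+t_{0})}$, for which $c=c_{-}$. Next take
$g\propto\gamma^{-\epsilon}$ and $\Psi=t_{0}\gamma+(w\gamma)^{\alpha}$, and let
first $t_{*}$ and then $w$ tend to infinity. The density of $z=w\gamma$ tends
to a multiple of $z^{-\epsilon}\exp(-z^{\alpha})$, for which $c=c_{+}$. In both
cases the moments converge by dominated convergence. This proves Result 1.

The band is narrow. For flat $g$ and the temperatures of \cite{1},
\begin{equation}
c_{-}=0.522,\qquad c_{+}=77\sqrt{2}/48-1=1.269. \label{numbers}
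\end{equation}
With $\epsilon=0.1$, which lets $g$ change by a factor $e$ every 0.26~eV, the
limits move only to about 0.50 and 1.41.

The lower bound does not need assumption (iv). After any history $T(u)\geq
T_{0}$ that starts from equilibrium and ends at $u=0$, the excess occupation is
\[
\int x_{\rm eq}(T(u))\,\gamma_{T(u)}
\exp\Big[-\int_{u}^{0}\gamma_{T(v)}\,dv\Big]du .
\]
Divided by $\gamma$, this is a positive combination of functions
$\gamma^{\nu-1}\exp(-\text{concave})$, and so is log-convex. Hence
Eq.~(\ref{logconv}) and $c\geq1/n$ hold with $n=2+\epsilon$ for arbitrary
heating and cooling ramps, including any swelling left over from earlier
anneals.

\subsection{How annealing changes the swelling dynamics}

\noindent\textbf{Result 2.} \textit{Keep the test pulse and $t_{0}$ fixed, and
anneal the film further at temperatures where $\eta>0$.}

\textit{(a) At every $t>0$ the swelling rate $F'$ and the curvature $s$
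strictly decrease. The time needed to complete any given fraction of the
swelling strictly increases.}

\textit{(b) If $n\leq3\alpha$, the variance of the active rates strictly
decreases at every $t$. The local fit at $t$, once it exists, continues to
exist, and its exponent $\beta$ strictly increases. Under indefinitely long
annealing at a fixed temperature, $\beta\rightarrow1$.}

\textit{(c) If $n\leq2$, the distance between any two quantiles of the
normalized rate distribution $P(\gamma)$ decreases. Moreover, $P$ is a
decreasing function of $\gamma$ at every stage.}
\medskip

For the protocol of \cite{1}, part (b) applies for $\epsilon\leq0.48$ and part
(c) for $\epsilon\leq0.08$.

By Eq.~(\ref{Psi}), an increment of annealing multiplies $P$ by
$\exp(-\gamma^{\nu}d\lambda)$, with $d\lambda>0$ and $\nu\in[\alpha,1]$. This
lowers $F'$. The mean of any function $\phi(\gamma)$, with the weight $P$ or
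$f$, changes by $-\mathrm{Cov}(\phi,\gamma^{\nu})\,d\lambda$. The covariance is
positive for increasing $\phi$, so $m_{1}$ and $s$ decrease. It is negative for
$\phi=e^{-\gamma t}$, so the fraction of the swelling that remains at time $t$
increases. This proves (a).

For (b), the main step is to show that
$\rho=cs=t(m_{2}/m_{1}-m_{1})$ cannot increase. Put
$\tilde{m}_{j}=m_{j+\nu}/m_{\nu}$. Then
$dm_{j}/d\lambda=-m_{\nu}(\tilde{m}_{j}-m_{j})$, and therefore
\begin{equation}
-\frac{1}{tm_{\nu}}\frac{d\rho}{d\lambda}=\frac{\tilde{m}_{1}}{m_{1}}
\left(\frac{\tilde{m}_{2}}{\tilde{m}_{1}}-\frac{m_{2}}{m_{1}}\right)
-\tilde{m}_{1}+m_{1}. \label{drho}
\end{equation}
Apply Eq.~(\ref{logconv}) to the intervals $[1,2]$ and $[1+\nu,2+\nu]$, and then
to the points $\nu$, $1+\nu$, $2+\nu$. This gives
\[
\frac{m_{2}}{m_{1}}\leq\frac{n+1}{n+1+\nu}\,\frac{\tilde{m}_{2}}{\tilde{m}_{1}},
\qquad
\frac{\tilde{m}_{2}}{\tilde{m}_{1}}\geq\frac{n+1+\nu}{n+\nu}\,\tilde{m}_{1}.
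\]
The bracket in Eq.~(\ref{drho}) is thus at least $\nu\tilde{m}_{1}/(n+\nu)$,
which is at least $\tilde{m}_{1}/4$ because $n\leq3\nu$. Consequently
\[
-\frac{1}{tm_{\nu}}\frac{d\rho}{d\lambda}\ \geq\
\frac{(\tilde{m}_{1}-2m_{1})^{2}}{4m_{1}}\ \geq\ 0 .
\]
The variance of the active rates is $\rho s/t^{2}$, so it strictly decreases.
The condition $\rho<1$ for a local fit is preserved. Differentiating
$(1-\beta)(\beta+s)=\rho s$ gives
\begin{equation}
(\beta+Y)\,d\beta=-[\rho-(1-\beta)]\,ds-s\,d\rho .
\end{equation}
The square bracket equals $\beta(1-\beta)/s>0$, so $d\beta>0$. As
$\lambda\rightarrow\infty$ the weight $f$ concentrates at $\gamma=0$ and
$s\rightarrow0$. Eventually $cs\leq c_{+}s<1$, so the local fit exists, and
$1-\beta<s\rightarrow0$. This proves (b).

For (c), recall from the proof of Result 1 that $\gamma^{2-n}P$ is log-convex.
When $n\leq2$, so is $P$. Being integrable, $P$ must then be decreasing. The
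rest is a standard hazard-rate argument \cite{12}. The function
$L(\gamma)=\int_{0}^{\infty}[P(\gamma+x)/P(\gamma)]\,dx$ is nondecreasing by
log-convexity, and annealing lowers it at each $\gamma$. The normalized weight
above $\gamma$ is $\exp(-\int_{0}^{\gamma}dx/L)$, so each quantile $\gamma_{q}$
moves down. Hence $d\gamma_{q}/dq=L(\gamma_{q})/(1-q)$ decreases for every $q$,
and integration over $q$ proves (c).

Smaller amplitude, smaller curvature, slower relaxation, larger $\beta$ and a
narrower rate distribution are the five trends reported in \cite{1}. In the
model they hold at every intermediate stage and for every choice of the origin
of time.

\subsection{The fitted time and the most probable rate}

Solving $c_{K}=c$ in Eq.~(\ref{cK}) for $Y$ and for $\tau/t$ defines
\begin{equation}
Y_{\beta}(c)=\frac{1-\beta+\sqrt{(1-\beta)^{2}+4c\beta(1-\beta)}}{2c}-(1-\beta),
\qquad
\Lambda_{\beta}(c)=\left[\frac{\beta}{Y_{\beta}(c)}\right]^{1/\beta}.
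\end{equation}
If $c(1-\beta)\geq1$ there is no positive solution, and we set $Y_{\beta}=0$ and
$\Lambda_{\beta}=\infty$.

\medskip\noindent\textbf{Result 3.} \textit{Let $K$ be a least-squares fit, with
$\Delta R_{s},\beta,\tau>0$ all free and any positive weights, to the exact
values of $F$ at three or more times in $(0,t_{\max}]$. Then $0<\beta<1$, and
$F'=K'$ at three times $0<t_{1}<t_{2}<t_{3}<t_{\max}$. For any three such
times,}
\begin{equation}
\Lambda_{\beta}(c_{-})\,t_{1}\ \leq\ \tau\ \leq\ \Lambda_{\beta}(c_{+})\,t_{3},
\label{tau}
\end{equation}
\textit{and the most probable rate of the fitted law satisfies}
\begin{equation}
\frac{[0.69\,Y_{\beta}(c_{+})]^{1/\beta}}{t_{3}}\ \leq\ \gamma_{p}\ \leq\
\frac{[1.13\,Y_{\beta}(c_{-})]^{1/\beta}}{t_{1}}. \label{gp}
\end{equation}
\textit{Both hold for the local fit at $t$, with $t_{1}=t_{3}=t$.}
\medskip

The times $t_{i}$ are the turning points of the residual $F-K$. The upper bound
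on $\tau$ needs only the length of the record, since $t_{3}<t_{\max}$.

Put $X=(t/\tau)^{\beta}$. The normal equations make the residual orthogonal, on
the data points, to $Xe^{-X}$ times each of $1$, $\ln X$ and $(e^{X}-1)/X$. The
last of these is a strictly convex function of $\ln X$. Suppose the residual had
at most two zeros in $(0,t_{\max}]$. Some combination of the three functions
would then vanish only at its sign changes and share its sign elsewhere.
Orthogonality would force the residual to vanish at all the data points, a
contradiction. So there are three positive zeros besides the one at $t=0$, and
Rolle's theorem gives $t_{1},t_{2},t_{3}$.

The function $\ln F'$ is strictly convex, because $c>0$. If $\beta\geq1$, then
$-\ln K'$ would be convex too, and $\ln(F'/K')$ could not have three zeros.
Hence $\beta<1$.

Applying Rolle's theorem to $\ln(F'/K')$ gives two times in $(t_{1},t_{3})$ at
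which $s=s_{K}$. At any such time Eq.~(\ref{sc}) yields
\[
t\,(s-s_{K})'=(c_{K}-c)\,s^{2}.
\]
Suppose that $c_{K}(t_{3})>c_{+}$. Since $c_{K}$ is decreasing, $s-s_{K}$ would
have a positive derivative at each of its zeros in $(t_{1},t_{3})$, and so could
have only one. Thus $c_{K}(t_{3})\leq c_{+}$. In the same way
$c_{K}(t_{1})\geq c_{-}$. Equivalently,
\begin{equation}
Y(t_{3})\geq Y_{\beta}(c_{+}),\qquad Y(t_{1})\leq Y_{\beta}(c_{-}), \label{Y}
\end{equation}
which is Eq.~(\ref{tau}). For a local fit, Eq.~(\ref{Y}) follows directly from
$c_{K}(t)=c(t)$.

It remains to locate the peak. One has $\gamma_{p}=x_{\beta}/\tau$, where
$x_{\beta}$ is the maximum point of the density $p_{\beta}$ whose Laplace
transform is $\exp(-z^{\beta})$ \cite{3}. We use
\begin{equation}
\beta(1-\beta)^{1-\beta}\ \leq\ x_{\beta}^{\beta}\ \leq\ \beta/\Gamma(2-\beta).
\label{mode}
\end{equation}
Estimates of this kind are standard for stable laws (see \cite{13}), and their
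derivation is short. Differentiating the Laplace transform gives
\[
x\,p_{\beta}(x)=\frac{\beta}{\Gamma(1-\beta)}\int_{0}^{x}p_{\beta}(x-u)\,
u^{-\beta}du .
\]
At $x=x_{\beta}$, bounding $p_{\beta}(x-u)$ by $p_{\beta}(x)$ gives the upper
estimate. For the lower one we use Kanter's formula \cite{14}. It states that
the distribution function of $p_{\beta}$ is the average over
$\varphi\in(0,\pi)$ of $\exp[-A(\varphi)x^{-\beta/(1-\beta)}]$, where
\[
A(\varphi)=\left(\frac{\sin\beta\varphi}{\sin\varphi}\right)^{\beta/(1-\beta)}
\frac{\sin(1-\beta)\varphi}{\sin\varphi}\ \geq\ \beta^{\beta/(1-\beta)}(1-\beta).
\]
The density of each component increases as long as
$x^{\beta/(1-\beta)}<\beta A(\varphi)$, which gives the lower estimate.

Finally, $(\gamma_{p}t)^{\beta}=x_{\beta}^{\beta}\,Y(t)/\beta$. Since
$(1-\beta)^{1-\beta}\geq e^{-1/e}>0.69$ and $1/\Gamma(2-\beta)<1.13$,
Eqs.~(\ref{Y}) and (\ref{mode}) give Eq.~(\ref{gp}). This proves Result 3.

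Consider now flat $g$, the constants of Eq.~(\ref{numbers}), and the range
$0.5\leq\beta\leq0.96$ found in \cite{1}. On one side,
$Y_{\beta}(c_{-})\leq Y_{\beta}(1/2)=\sqrt{1-\beta^{2}}<0.87$. On the other
side, $Y_{\beta}(c_{+})\geq Y$ whenever
$(1-\beta)(1+Y)-1.27(1-\beta+Y)^{2}\geq0$. This expression is concave in
$\beta$, so it is enough to check the ends of an interval. It is positive for
$Y=0.18$ at $\beta=0.5$ and $0.9$, and for $Y=0.15$ at $\beta=0.9$ and $0.96$.
Equation~(\ref{gp}) then gives $1/(65t_{3})\leq\gamma_{p}\leq1/t_{1}$. For the
inferred barrier $\delta_{p}=k_{B}T_{0}\ln(\omega/\gamma_{p})$ this reads
\begin{equation}
k_{B}T_{0}\ln(\omega t_{1})\ \leq\ \delta_{p}\ \leq\
k_{B}T_{0}\ln(65\,\omega t_{3}). \label{dp}
\end{equation}

A local fit at $2\times10^{4}$~s must therefore return a barrier between 0.96
and 1.08~eV, at every annealing stage in this range of $\beta$. Any
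least-squares fit with $t_{1}\geq10^{3}$~s and $t_{\max}\leq10^{5}$~s must
return one between 0.88 and 1.12~eV. This happens although all barriers were
equally common in the as-made film, and although the true $P(\gamma)$ has no
peak at any positive rate (Result 2c). The number of configurations does not
enter Eq.~(\ref{dp}). Films of different composition measured over similar
times will thus show similar barriers, as was found in \cite{1,2}.

Result 3 also shows that $\gamma_{p}$ cannot be exactly constant. As
$\beta\rightarrow1$, $\Lambda_{\beta}(c)\simeq\sqrt{c/(1-\beta)}$. At a fixed
time of observation, continued annealing therefore makes $\tau$ diverge and
$\gamma_{p}$ vanish, with orders $(1-\beta)^{-1/2}$ and $(1-\beta)^{1/2}$
respectively.

\subsection{A solvable limit and comparison with experiment}

Since $\theta$ and $\alpha$ are close to unity, it is instructive to let both
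tend to 1 at fixed $t_{*}$, with flat $g$. For the real films this limit is an
approximation. The whole history reduces to one number $w$, defined by
$\Psi=w\gamma$, and Eq.~(\ref{F}) becomes
\begin{equation}
F(t)\propto\ln\Big(1+\frac{t}{w}\Big)-\ln\Big(1+\frac{t}{w+t_{*}}\Big).
\label{log}
\end{equation}
This is the aging function of \cite{7} with a shifted origin. With
$p=t/(t+w)$ and $q=t/(t+w+t_{*})$ one finds
\begin{equation}
s=p+q,\qquad cs^{2}=p^{2}+q^{2}. \label{pq}
\end{equation}
Equations~(\ref{local}) and (\ref{pq}) give $\beta$ and $\tau$ in closed form
at every stage.

In this limit the fitted $\tau$ itself strictly increases with annealing once
$\beta\geq1/2$. Differentiating Eq.~(\ref{local}) with respect to $w$ gives
\[
\beta^{2}X\,d\ln\tau=|ds|-H\,d\beta,\qquad H=1-X-X\ln X,
\]
where $d\beta>0$ by Result 2. If $X\geq1$, then $H\leq0$ and the claim follows.
If $X<1$, then $H\leq(1-X)(1+\sqrt{X})$. With $r=(1-\beta)/\beta\leq1$,
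Eq.~(\ref{pq}) gives
\[
\frac{d\beta}{|ds|}=\frac{2(p^{3}+q^{3})/(p^{2}+q^{2})-(1-\beta)}{\beta(1+X)}
\leq\frac{2s-(1-\beta)}{\beta(1+X)}=\frac{r+2X}{1+X}.
\]
The inequality $c\leq1$ is equivalent to $r(1-X)\leq X^{2}$. Therefore
\[
H\frac{d\beta}{|ds|}\leq\min\{X(2-X),\,(1+2X)(1-X)\}\cdot\frac{1+\sqrt{X}}{1+X}.
\]
The two factors are below 0.80 and 1.21 for $X\leq0.55$, and below 0.86 and
1.13 for $X\geq0.55$. Their product is less than 1, so $d\ln\tau>0$.

The table compares the theory with the three fits of \cite{1}. We use local
fits at one common time, $t=2\times10^{4}$~s, which is an adjustable parameter.
The measured $\beta$ fixes $w$, and $\tau$ then follows. The last column is the
band of Eq.~(\ref{tau}) for flat $g$ with the actual $\theta$ and $\alpha$.
Times are in units of $10^{4}$~s.

\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}\hline
cycle & $\beta$ \cite{1} & $\tau$ \cite{1} & $w$ & $\tau$, solvable limit &
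allowed $\tau$\\\hline
1 & 0.51 & 1.6 & 0.36 & 1.8 & 0.8--14.3\\\hline
2 & 0.87 & 6.4 & 2.9 & 4.7 & 4.0--9.5\\\hline
3 & 0.96 & 8.1 & 8.0 & 7.7 & 7.4--13.8\\\hline
\end{tabular}
\end{center}

All three measured values lie in the band. The solvable limit gives them within
30\%, although not within their quoted fit errors. At equal $\beta$ this
amounts to less than 0.01~eV in $\delta_{p}$. The comparison is a check of
consistency with published parameters. The resistance records themselves have
not been refitted.

\subsection{A test for a preferred barrier}

The results so far show that a featureless distribution can produce the
published parameters. They do not show that the distribution in In$_x$O is
featureless. Indeed, films of lower carrier concentration were reported to
deviate from a plain logarithmic law \cite{2}. Equation~(\ref{log}) deviates
from it too, but whether it describes those records is not known. The following
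test bears on this question without any fit.

\medskip\noindent\textbf{Result 4.} \textit{Take four equally spaced readings of
the resistance during the swelling, and let $\Delta_{1},\Delta_{2},\Delta_{3}$
be the successive increments. Then}
\begin{equation}
\Delta_{3}\ \geq\ \Delta_{2}\,\frac{\Delta_{1}+\Delta_{2}}{3\Delta_{1}-\Delta_{2}}.
\label{test}
\end{equation}
\textit{This holds for flat $g$ after any thermal history $T\geq T_{0}$ that
starts from equilibrium, and for $\epsilon\leq1-\theta$ under assumption (iv).}
\medskip

In both cases $c\geq1/2$, which says that $(F')^{-1/2}$ is concave. The rest is
the usual link between the Schwarzian derivative and cross-ratios \cite{15}.
Since $\Delta_{1}>\Delta_{2}>0$, there is a hyperbola $G(t)=A-B/(t+x)$ through
the first three readings, with $B>0$ and its pole before the first reading. By
Rolle's theorem, $F'=G'$ at two times before the third reading. As $(G')^{-1/2}$
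is linear, concavity gives $F'\geq G'$ at all later times. So $\Delta_{3}$ is at
least the third increment of $G$, which is the right side of
Eq.~(\ref{test}).

A true Kohlrausch law violates Eq.~(\ref{test}) at accessible times. For
$\beta=0.96$ and readings at $\tau/2$, $\tau$, $3\tau/2$ and $2\tau$, the
increments are 0.2302, 0.1393 and 0.0856 in units of $\Delta R_{s}$.
Equation~(\ref{test}) demands $\Delta_{3}>0.093$. For the third stage of
\cite{1}, a two-day record accurate to about 0.1\% of $\Delta R_{s}$ would
distinguish the two possibilities. Within assumptions (i) and (ii), a violation
would show that the barrier distribution has structure of its own.

\section{Summary}

We have analyzed the swelling of thermally treated In$_x$O films in a two-state
model with irreversible conversion and a featureless distribution of barriers.
The shape ratio of the swelling curve stays between two optimal constants for
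all annealing histories. Annealing reduces the amplitude and the curvature,
slows the relaxation, narrows the rate distribution and raises the locally
fitted exponent. These trends, previously inferred from fits, follow in the
model at every stage and for any origin of time.

The same bounds tie the fitted $\tau$ and $\gamma_{p}$ to the times of
observation. A nearly constant barrier of about 1~eV is thus obtained even when
no barrier is preferred, and it cannot by itself be taken as a signature of
local chemistry. This conclusion does not affect the independent structural
and Raman evidence for reduced disorder in annealed films \cite{1,4}. Whether
In$_x$O has a preferred barrier remains an experimental question, which
Eq.~(\ref{test}) allows one to examine directly. Nothing in the derivations is
specific to indium-oxide, so they apply to other glasses that meet the same
assumptions.

\end{document}
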